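# Essentially singular limits of bosonic polynomials and the selection of self-adjoint extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hermitian polynomial in position and momentum often has many self-adjoint extensions. We determine which of them are obtained when higher-order terms are added and then switched off. For a generic polynomial, with deficiency indices $(r,r)$, and a generic regularization, the regularized operator follows a curve in the extension space $U(r)$ that is governed by classical loops and their areas. The extensions reachable in this way form exactly $\frac1{r+1}\binom{2r}{r}$ tori of dimension $r$, indexed by noncrossing matchings. A distinguished realization nevertheless exists, and it is dissipative: averaging over the coupling, or giving the coupling an absorbing part, yields a limit that does not depend on the regularizing term.

As an application, we show that a vanishing Kerr term selects exactly one circle of extensions of a higher-order squeezing operator, and we give the position on this circle in closed form.

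**Keywords:** Self-adjoint extensions; Bosonic polynomials; Norm resolvent convergence; Coherent states; Higher-order squeezing.

## 1. Introduction

A symmetric operator with equal nonzero deficiency indices is compatible with many unitary evolutions. If the operator is an effective Hamiltonian, the choice among them must be made by terms that were discarded in its derivation. To find out what these terms choose, one restores them with a small coefficient and lets the coefficient tend to zero.

Fischer, Burgarth and Lonigro [1] did this for a class of Jacobi operators with deficiency indices $(1,1)$. They found that every self-adjoint extension is a limit along some sequence of couplings, and called this an *essentially singular limit*. They asked whether the phenomenon extends to Sturm–Liouville operators and to more general symmetric operators. Their underlying question was whether regularization singles out a physical realization.

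We solve the selection problem for generic polynomial Hamiltonians $P$ of one bosonic mode, of any degree, and for Schrödinger operators with polynomial potentials. The classical flow of such a Hamiltonian reaches infinity in finite time along $r$ outgoing rays, and arrives from infinity along $r$ incoming rays. A self-adjoint extension is a unitary matrix that turns outgoing amplitudes into incoming ones. Higher-order terms bend the rays into $r$ large loops, each traversed in a finite time. We prove the following.

- The regularized operator is asymptotic to the extension that sends each outgoing amplitude around its loop, with a phase whose leading term is the enclosed area (Theorem 2.5).
- Loops in the plane cannot cross, and this is the only restriction on the matchings and phases that occur. Thus all extensions are reached if $r=1$, and an explicit null set of them if $r\ge2$ (Theorem 2.6).
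- Averaging over the coupling, or making it absorbing, selects the dissipative extension with no incoming waves (Theorem 2.7).

We also show that the theorem of [1] does not extend to arbitrary symmetric operators with indices $(1,1)$ (Proposition 3.4).

### 1.1. Previous results

The extensions of squeezing operators and of $k$-photon Hamiltonians are classified in [2,3]. An algorithm that finds the deficiency indices of any single-mode polynomial numerically is given in [4]. It shows that many operators in current use have several extensions. For squeezing operators, Teretenkov [5] introduced boundary coordinates attached to rays, identified the extensions that glue rays in pairs, and studied the semiclassical dynamics of a fixed extension. Counting deficiency indices by asymptotic integration is classical [6], and the link with incomplete classical flows is studied in [7]. The new point here is the limit of the regularized operators.

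Cutoff-dependent boundary conditions go back to the theory of singular potentials [8]. Nelson [9] found a nonunitary evolution for the attractive inverse-square potential, and Powers and Radin [10] represented dissipative evolutions as averages over boundary conditions. Vanishing absorption selects outgoing waves in scattering theory [11]. Theorem 2.7 is in the spirit of these works.

After rescaling, our problem becomes a semiclassical one at a degenerate saddle. Singular energy levels are studied in [12,13] and, in the physics literature, in [14]. We use two known ideas from that field: quasimodes built by integrating coherent states along an orbit [15], and positive commutator estimates in the Weyl calculus [16].

### 1.2. Connection with higher-order squeezing

The operator $A_k=(a^\dagger)^k+a^k$, $k\ge3$, has deficiency indices $(k,k)$ [2]. By [1], all limits of
$$A_{k,h}(K)=A_k+K(a^\dagger a)^h,\qquad 2h>k,$$
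as $K\downarrow0$ lie in a $k$-dimensional torus of extensions, and any one coordinate can be prescribed. We show that this coordinate determines all the others, and we compute it as a function of $K$. We also show that the extensions selected by Fock-space truncation [17] are not limits of any regular regularization.

### 1.3. Outline

Section 2 states the results. Section 3 derives the general theorems from a construction of quasimodes, which is carried out in Section 4. Section 5 treats squeezing. Appendix A contains an upper bound on the deficiency indices.

## 2. Setting and main results

### 2.1. Bosonic polynomials with vanishing higher-order terms

We work in $L^2(\mathbb R)$, with scalar product antilinear in the first entry. We write $\mathcal S$ for the Schwartz space, $\hat p=-i\,d/dx$, $a=(\hat x+i\hat p)/\sqrt2$, $\Omega$ for the vacuum, and $\operatorname{Op}$ for Weyl quantization. Phase-space points are $z=(x,\xi)$, and the flow of a symbol $\sigma$ is $\dot x=\partial_\xi\sigma$, $\dot\xi=-\partial_x\sigma$.

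Fix positive integers $\alpha,\beta$, and put
$$d=\alpha+\beta,\qquad \delta_t(x,\xi)=(t^\alpha x,t^\beta\xi).$$
The formula $z=\delta_\Lambda(\cos\phi,\sin\phi)$ defines smooth coordinates $(\Lambda,\phi)$ on $\mathbb R^2\setminus\{0\}$. In the basic case $\alpha=\beta=1$, these are polar coordinates.

**Hypothesis 2.1.** The operator $P$ is the closure of $\operatorname{Op}(p)$ on $\mathcal S$, where $p=p_0+\dots+p_k$ is a real polynomial with $p_j\circ\delta_t=t^jp_j$, and:

1. $k>d$;
2. the function $\phi\mapsto p_k(\cos\phi,\sin\phi)$ has $2r\ge2$ zeros, all simple;
3. either $\alpha=\beta$ or $p_k(0,1)\ne0$.

We assume this throughout. The lower-order terms are arbitrary. A polynomial of degree at least three whose leading form has nonzero discriminant either satisfies the hypothesis with $\alpha=\beta=1$, or is elliptic and hence essentially self-adjoint. The operator $\hat p^2+V(x)$, with $V$ a real polynomial of degree $n\ge3$ that is unbounded below, satisfies it with $(\alpha,\beta)=(2,n)$.

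We call the $2r$ curves $\phi=\text{const}$ on which $p_k$ vanishes *rays*. Along the flow of any symbol $\sigma$,
$$\dot\Lambda=\frac{\partial_\phi\sigma}{\Lambda^{d-1}(\alpha\cos^2\phi+\beta\sin^2\phi)}.\tag{2.1}$$
A ray is *outgoing* if $\partial_\phi p_k>0$ on it, and *incoming* otherwise. The two kinds alternate. We number each kind from $1$ to $r$.

**Proposition 2.2.** *The operator $P$ has deficiency indices $(r,r)$. There are vectors $e_j^+$ and $e_j^-$, attached to the outgoing and incoming rays, such that every $u\in\mathcal D(P^*)$ is uniquely of the form*
$$u=u_0+\sum_j(\Gamma_+u)_j\,e_j^++\sum_j(\Gamma_-u)_j\,e_j^-,\qquad u_0\in\mathcal D(P),\quad\Gamma_\pm u\in\mathbb C^r.$$
*Moreover,*
$$\omega(u,v):=i\langle u,P^*v\rangle-i\langle P^*u,v\rangle=\langle\Gamma_+u,\Gamma_+v\rangle-\langle\Gamma_-u,\Gamma_-v\rangle.\tag{2.2}$$

The vectors $e_j^\pm$ are constructed in Section 4.4 from $P$ alone. For a matrix $U$ with $\|U\|\le1$, let $P_U$ be the restriction of $P^*$ to $\{\Gamma_-u=U\Gamma_+u\}$. By (2.2), the self-adjoint extensions are the $P_U$ with $U\in U(r)$. We write $P_{\rm out}$ for the extension with $U=0$.

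**Definition 2.3.** A *regularization* of $P$ is a family $H_\varepsilon$ of self-adjoint extensions of $\operatorname{Op}(\sigma_\varepsilon)|_{\mathcal S}$, for small $\varepsilon>0$, where
$$\sigma_\varepsilon(z)=\varepsilon^{-k}\,\Sigma(\delta_\varepsilon z,\varepsilon)$$
and the real function $\Sigma\in C^\infty(\mathbb R^2\times[0,1])$ has the following properties.

1. If $y_1,y_2,\varepsilon$ are given the weights $\alpha,\beta,1$, the Taylor series of $\Sigma(y,\varepsilon)$ at the origin is $\sum_j\varepsilon^{k-j}p_j(y)$ plus monomials of weight greater than $k$.
2. $\Sigma$ and each of its derivatives are $O(\mathfrak m(y))$, for some function $\mathfrak m\ge1$ with $\mathfrak m(y)\le C\langle y-y'\rangle^N\mathfrak m(y')$.

Put $s=\Sigma(\cdot,0)$, and let $Z$ be the connected component of the origin in $\{s=0\}$. The regularization is *regular* if $Z$ is compact and $ds\ne0$ on $Z\setminus\{0\}$. It is *confining* if, in addition, $Z=\{s=0\}$ and $|s|\ge C^{-1}\mathfrak m$ outside a compact set.

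The definition includes all families $P+\sum_{j>k}\varepsilon^{j-k}\operatorname{Op}(q_j)$ with finitely many real polynomials $q_j$ of weight at most $j$. It also includes nonpolynomial Hamiltonians of which $P$ is the leading Taylor approximation. Regularity is generic: if $|s|\ge C^{-1}\mathfrak m$ at infinity, Sard's theorem shows that adding $c\,e^{-1/|y|^2}$ produces it for almost every small $c$. In the confining case, $\operatorname{Op}(\sigma_\varepsilon)$ is essentially self-adjoint on $\mathcal S$ for small $\varepsilon$, by semiclassical ellipticity with $\hbar=\varepsilon^d$ [18, Chapter 8].

For a regular regularization, $Z\setminus\{0\}$ consists of $r$ disjoint trajectories of $s$ (see Section 4.1). The $j$th one leaves the origin along the $j$th outgoing ray and returns along an incoming ray, numbered $\mu(j)$. We call it the $j$th *loop*, and denote its signed area by
$$\mathfrak a_j=\oint y_2\,dy_1\ne0.$$
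The matching $\mu$ is *noncrossing*: the chords of the unit circle that join matched rays are disjoint. There are $\frac1{r+1}\binom{2r}r$ such matchings. For $b\in\mathbb C^r$, let $U_\mu(b)$ be the matrix with entry $b_j$ in position $(\mu(j),j)$ and zeros elsewhere, and put
$$\mathbb T_\mu=\{U_\mu(b):|b_1|=\dots=|b_r|=1\}.$$

**Example 2.4.** Let $Q=\operatorname{Op}(q)$, where $q$ is a real polynomial of weight $k'>k$ whose leading part $q_{k'}$ is positive away from the origin. Then $P+\lambda Q$, with $\lambda=\varepsilon^{k'-k}$, is confining with $\mathfrak m=(1+\Lambda)^{k'}$. Indeed, $s=p_k+q_{k'}$ vanishes on one loop in each sector where $p_k<0$, and there $\Lambda\partial_\Lambda s=(k'-k)q_{k'}>0$. All $\mathfrak a_j$ are positive. For $P-\lambda Q$, the loops lie in the other sectors and all $\mathfrak a_j$ are negative.

The same computation covers $\hat p^2+V+\lambda W$, where $W$ has even degree $n'>\deg V$ and positive leading coefficient. Here $\mathfrak m=1+y_1^{n'}+y_2^2$.

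Our main result is the following.

**Theorem 2.5.** *Let $H_\varepsilon$ be a regular regularization. There are real constants $\theta_{j,n}$ and $\tilde\theta_j$ such that, with*
$$\theta_j(\varepsilon)=\mathfrak a_j\,\varepsilon^{-d}+\sum_{n=0}^{d-1}\theta_{j,n}\,\varepsilon^{-n}+\tilde\theta_j\log\varepsilon,\qquad U(\varepsilon)=U_\mu\big(e^{i\theta_1(\varepsilon)},\dots,e^{i\theta_r(\varepsilon)}\big),\tag{2.3}$$
*we have*
$$(H_\varepsilon-\zeta)^{-1}-(P_{U(\varepsilon)}-\zeta)^{-1}\to0,\qquad e^{-itH_\varepsilon}-e^{-itP_{U(\varepsilon)}}\to0$$
*strongly as $\varepsilon\to0$, for all $\zeta\notin\mathbb R$ and $t\in\mathbb R$. If the regularization is confining, the first limit holds in operator norm.*

Let $\mathcal L$ be the set of accumulation points of $U(\varepsilon)$ as $\varepsilon\to0$. Every sequence $\varepsilon_n\to0$ then has a subsequence along which $H_{\varepsilon_n}$ converges in the strong resolvent sense, and the limits are exactly the $P_U$ with $U\in\mathcal L$.

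**Theorem 2.6.**

1. *For every regular regularization, $\mathcal L$ is a translate of a subtorus of $\mathbb T_\mu$ of positive dimension. If $\mathfrak a_1,\dots,\mathfrak a_r$ are rationally independent, then $\mathcal L=\mathbb T_\mu$.*
2. *For every noncrossing matching $\mu$, there is a confining regularization with polynomial $\Sigma$ for which $\mathcal L=\mathbb T_\mu$.*

*Consequently, $P_U$ is a limit point of some regular regularization if and only if $U\in\mathbb T_\mu$ for a noncrossing $\mu$.*

For example, every self-adjoint extension of $\hat p^2+x^3$ is a norm resolvent limit point of $\hat p^2+x^3+\lambda x^4$ as $\lambda\downarrow0$.

The next theorem identifies a realization that does not depend on the regularization.

**Theorem 2.7.** *Let $\operatorname{Im}\zeta>0$ and $t\ge0$.*

1. *Let $H_\varepsilon$ be confining, and suppose that $\sum_jn_j\mathfrak a_j\ne0$ for all nonzero vectors $n$ of nonnegative integers, as in Example 2.4. For every probability density $\varrho$ on $(0,1)$,*
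$$\int_0^1\varrho(u)(H_{\varepsilon u}-\zeta)^{-1}du\to(P_{\rm out}-\zeta)^{-1},\qquad\int_0^1\varrho(u)\,e^{-itH_{\varepsilon u}}du\to e^{-itP_{\rm out}}$$
*as $\varepsilon\to0$. The first limit holds in norm and the second strongly.*
2. *Let $Q\ge0$ be as in the first paragraph of Example 2.4. Then $(P+\lambda Q-\zeta)^{-1}\to(P_{\rm out}-\zeta)^{-1}$ in norm as $\lambda\to0$ nontangentially in the lower half-plane.*

The resolvent thus behaves like $e^{i/\lambda}$ near $\lambda=0$. It oscillates along the real axis and has a limit from below.

The key technical input is the following construction.

**Theorem 2.8.** *For a regular regularization, there are functions $\theta_j$ of the form (2.3) and vectors $u_{j,\varepsilon}\in\mathcal S$ such that, with $e_{j,\varepsilon}=e_j^++e^{i\theta_j(\varepsilon)}e^-_{\mu(j)}$,*
$$\|u_{j,\varepsilon}-e_{j,\varepsilon}\|+\|H_\varepsilon u_{j,\varepsilon}-P^*e_{j,\varepsilon}\|\to0.$$

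### 2.2. Application to higher-order squeezing operators

We use the parametrization of [1]. On the span of the Fock states with occupation numbers $m+kn$, where $0\le m<k$, the operator $k^{-k/2}A_k$ is the Jacobi matrix with zero diagonal and off-diagonal entries
$$a_n=\prod_{l=1}^k\Big(n+\frac{m+l}k\Big)^{1/2}.$$
Let $\mathsf P$ and $\mathsf Q$ solve $a_nu_{n+1}+a_{n-1}u_{n-1}=0$ for $n\ge1$, with initial values $(1,0)$ and $(0,1/a_0)$. The self-adjoint extension $A_k^{(t_0,\dots,t_{k-1})}$ is obtained by adding $\mathsf Q+t_m\mathsf P$ to the domain in sector $m$. For $t_m=\infty$ one adds $\mathsf P$.

**Theorem 2.9.** *Let $k\ge3$, $2h>k$ and $\nu=2/(2h-k)$. Define*
$$\theta(K)=\frac{\pi\,\Gamma(1+\nu)}{k\,\Gamma(1+\nu/2)^2}\,K^{-\nu}+\frac{\pi\nu}4-\frac\pi2,\qquad \kappa_m=2^{-k/2}\prod_{l=1}^k\frac{\Gamma\big(\frac{m+l}{2k}\big)}{\Gamma\big(\frac{m+l+k}{2k}\big)},$$
$$t_m(K)=-\kappa_m\cot\Big(\frac{\theta(K)}2-\frac{\pi m}{2k}\Big).$$

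1. *For $\zeta\notin\mathbb R$,*
$$\lim_{K\downarrow0}\big\|(A_{k,h}(K)-\zeta)^{-1}-(A_k^{(t_0(K),\dots,t_{k-1}(K))}-\zeta)^{-1}\big\|=0.$$
*In particular, the limit points form one circle, which does not depend on $h$.*
2. *No strong resolvent limit point of the Fock-space truncations of $A_k$, extended by zero, is a limit point of a regular regularization.*

## 3. Proof of Theorems 2.5–2.7

In this section we take Proposition 2.2 and Theorem 2.8 for granted. Their proofs use only Lemma 3.1 from it. Constants never depend on $\varepsilon$.

### 3.1. Preliminaries

Put $\sigma_0=p$, $s_\varepsilon=\varepsilon^{-k}s\circ\delta_\varepsilon$, and $\ell(z)=\min(1+\Lambda(z),1/\varepsilon)$.

**Lemma 3.1.** *For $0\le\varepsilon\le1$,*
$$|\partial_x^i\partial_\xi^j\sigma_\varepsilon(z)|\le C_{ij}\,\ell^{\,k-i\alpha-j\beta}\,\mathfrak m(\delta_\varepsilon z).\tag{3.1}$$
*For $\varepsilon>0$, the same holds for $\sigma_\varepsilon-s_\varepsilon$ with $k-1$ in place of $k$. If $u_\varepsilon\to u$ in $\mathcal S$, then $\operatorname{Op}(\sigma_\varepsilon)u_\varepsilon\to Pu$.*

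*Proof.* Let $n=i\alpha+j\beta$. The derivative equals $\varepsilon^{n-k}(\partial_1^i\partial_2^j\Sigma)(\delta_\varepsilon z,\varepsilon)$. If $\varepsilon\Lambda\le1$ and $n\le k$, Taylor's formula bounds the last factor by $C(\varepsilon+\varepsilon\Lambda)^{k-n}$. In all other cases, $\varepsilon^{n-k}\le C\ell^{k-n}$. This proves (3.1).

For the second claim, apply the same argument to $(\Sigma-s)/\varepsilon$. For the last, note that $\sigma_\varepsilon\to p$ locally with all derivatives, and that all derivatives are bounded by multiples of one fixed power of $\langle z\rangle$. ∎

**Lemma 3.2.** *Let $\|U\|\le1$ and $\operatorname{Im}\zeta>0$. Then $P_U-\zeta$ has an inverse of norm at most $1/\operatorname{Im}\zeta$. The maps $U\mapsto(P_U-\zeta)^{-1}$ and $U\mapsto e^{-itP_U}f$, for $t\ge0$ and $f\in L^2$, are norm continuous on $\|U\|\le1$ and holomorphic on $\|U\|<1$.*

*Proof.* By (2.2), $\operatorname{Im}\langle u,P_Uu\rangle\le0$, so $\|(P_U-\zeta)u\|\ge\operatorname{Im}\zeta\,\|u\|$. On the $r$-dimensional space $\ker(P^*-\zeta)$, (2.2) gives
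$$|\Gamma_-u|^2=|\Gamma_+u|^2+2\operatorname{Im}\zeta\,\|u\|^2.$$
Hence $\Gamma_-$ has an inverse $\gamma$ on this space, and $\Theta=\Gamma_+\gamma$ is a strict contraction. Since $P^*-\zeta$ is onto, $P_{\rm out}-\zeta$ is onto. Denote its inverse by $\mathcal G$. Solving the boundary condition gives
$$(P_U-\zeta)^{-1}=\mathcal G+\gamma\,(1-U\Theta)^{-1}U\,\Gamma_+\mathcal G.$$
This proves the claims about resolvents. The contraction semigroup exists by the Hille–Yosida theorem, and is continuous in $U$ by the Trotter–Kato theorem. It is holomorphic as the bounded pointwise limit of $(1+itP_U/n)^{-n}f$. ∎

### 3.2. A uniform compactness estimate

Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\chi_R=\chi(\Lambda/R)$. The operator $\operatorname{Op}(1-\chi_R)$ is compact.

**Proposition 3.3.** *Let the regularization be confining. For small $\varepsilon$, $1\le R\le1/\varepsilon$ and $u\in\mathcal D(H_\varepsilon)$,*
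$$\|u\|^2\le\langle u,\operatorname{Op}(1-\chi_R)u\rangle+CR^{-1/2}\big(\|H_\varepsilon u\|^2+\|u\|^2\big).\tag{3.2}$$

*Proof.* Choose a real function $G\in C^\infty(\mathbb R^2\setminus\{0\})$ that vanishes for large $y$ and has positive derivative $\{s,G\}$ along every loop. We require that $G=G_0(\phi)\Lambda^{d-k+1/2}$ near the origin, with $G_0=-1$ near the outgoing rays and $G_0=1$ near the incoming ones. These requirements are compatible. By (2.1), the prescribed function is negative and increasing at the start of each loop, and positive and increasing at its end, so one can interpolate along the loop.

Choose also a smooth $W>0$ on $\mathbb R^2\setminus\{0\}$, equal to $\Lambda^{1/4-k}$ near the origin and to $1/|s|$ for large $y$. Then, for large $C_0$,
$$\{s,G\}+C_0W^2s^2\ge C^{-1}\min(\Lambda,1)^{1/2}.\tag{3.3}$$
Indeed, the left side equals $C_0$ for large $y$. After division by $\Lambda^{1/2}$, both terms extend continuously in $(\Lambda,\phi)$ to $\Lambda=0$. The first is positive wherever the second vanishes, so (3.3) follows by compactness.

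We use the Weyl calculus of the metric $g=\ell^{-2\alpha}dx^2+\ell^{-2\beta}d\xi^2$, whose Planck function is $\ell^{-d}\le1$. On small $g$-balls $\ell$ changes by a bounded factor, and $\ell(z')\le C\langle z-z'\rangle\ell(z)$ everywhere. Thus $g$ and the weights $\ell$ and $\mathfrak m_\varepsilon=\mathfrak m\circ\delta_\varepsilon$ are admissible, with structure constants independent of $\varepsilon$.

The following facts therefore hold uniformly in $\varepsilon$ [16, Theorems 18.5.4, 18.6.3, 18.6.7]. Each order in the composition formula gains $\ell^{-d}$. Symbols in $S(1,g)$ give bounded operators. Nonnegative symbols in $S(\ell^d,g)$ give operators bounded below.

Set
$$G_\varepsilon=\chi_1\,\varepsilon^{k-d-1/2}\,G\circ\delta_\varepsilon,\qquad W_\varepsilon=\chi_1\,\varepsilon^{k-1/4}\,W\circ\delta_\varepsilon.$$
These are bounded in $S(\ell^{d-k+1/2}/\mathfrak m_\varepsilon,g)$ and $S(\ell^{1/4-k}/\mathfrak m_\varepsilon,g)$, so their quantizations are uniformly bounded. By Lemma 3.1, on $\mathcal S$,
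$$i[H_\varepsilon,\operatorname{Op}(G_\varepsilon)]+C_0H_\varepsilon\operatorname{Op}(W_\varepsilon)^2H_\varepsilon=\operatorname{Op}(q_\varepsilon)+O(1),$$
where $q_\varepsilon=\{s_\varepsilon,G_\varepsilon\}+C_0W_\varepsilon^2s_\varepsilon^2$ is bounded in $S(\ell^{1/2},g)$. Hence
$$\langle u,\operatorname{Op}(q_\varepsilon)u\rangle\le C\big(\|H_\varepsilon u\|^2+\|u\|^2\big).$$

Rescaling (3.3) gives $q_\varepsilon\ge C^{-1}\ell^{1/2}-C\ge C^{-1}R^{1/2}\chi_R-C$. The symbols $R^{1/2}\chi_R$ are bounded in $S(\ell^{1/2},g)$. The lower bound for nonnegative symbols now gives (3.2) on $\mathcal S$, which is a core. ∎

### 3.3. Proofs of the theorems

*Proof of Theorem 2.5.* By compactness of $U(r)$ and Lemma 3.2, it suffices to consider sequences $\varepsilon_n\to0$ with $U(\varepsilon_n)\to U$, and to show that $H_{\varepsilon_n}\to P_U$. Write $\mathcal G_n$ and $\mathcal G_\infty$ for the resolvents of these operators at $\zeta$.

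The span of $\mathcal S$ and the vectors $\lim_ne_{j,\varepsilon_n}$ is a core for $P_U$. By Lemma 3.1 and Theorem 2.8, each $u$ in this core is a limit of vectors $u_n\in\mathcal S$ with $H_{\varepsilon_n}u_n\to P_Uu$. Therefore
$$\mathcal G_n(P_U-\zeta)u=u_n+o(1)\to u.$$
This proves strong resolvent convergence, and with it strong convergence of the unitary groups.

Now assume confinement. By (3.2), for fixed $R$ and large $n$,
$$\|\mathcal G_nf\|^2\le\langle\mathcal G_nf,\operatorname{Op}(1-\chi_R)\mathcal G_nf\rangle+CR^{-1/2}\|f\|^2.$$
This inequality passes to $\mathcal G_\infty$. Let $f_n\rightharpoonup0$. Then $\mathcal G_\infty f_n\rightharpoonup0$, and $\mathcal G_nf_n\rightharpoonup0$ because the adjoints converge strongly. Letting $n\to\infty$ and then $R\to\infty$, we see that both sequences tend to zero in norm. Hence $(\mathcal G_n-\mathcal G_\infty)f_n\to0$ for every weakly convergent sequence $f_n$, and likewise along subsequences. By weak compactness of the unit ball, $\|\mathcal G_n-\mathcal G_\infty\|\to0$. ∎

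*Proof of Theorem 2.6.* (1) Let $\vartheta_j=\theta_j-\theta_{j,0}$, and let $\mathcal N$ be the group of $n\in\mathbb Z^r$ with $n\cdot\vartheta\equiv0$. The quotient $\mathbb Z^r/\mathcal N$ has no torsion, so the annihilator of $\mathcal N$ is a torus. It contains the curve $\vartheta(\varepsilon)$ modulo $2\pi$.

For $n\notin\mathcal N$, the derivative of $u\mapsto n\cdot\vartheta(e^{-u})$ is eventually monotone and bounded away from zero. Integration by parts gives
$$\frac1T\int_0^Te^{in\cdot\vartheta(e^{-u})}du\to0\qquad(T\to\infty).$$
By Weyl's criterion, the curve is equidistributed in that torus, and so accumulates at each of its points. Finally, $n\in\mathcal N$ implies $\sum n_j\mathfrak a_j=0$, which gives both claims about the dimension.

(2) Continue the rays from a neighbourhood of the origin by $r$ disjoint smooth arcs, joined according to $\mu$. This gives $r$ Jordan curves that meet only at the origin. The parity of the number of curves enclosing a point changes across each arc, so near the origin it reproduces the sign pattern of $p_k$.

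A partition of unity now gives a smooth function $s^0$ that equals $p_k$ near the origin and vanishes exactly on these curves, with $ds^0\ne0$ on the arcs. We can take it constant on
$$\{\mathsf n\ge N\},\qquad \mathsf n(y)=y_1^{2\beta}+y_2^{2\alpha},$$
for some $N$. Suppose the constant is $1$; the case $-1$ is symmetric. Let $g_j\ge0$ be a bump function supported near a point of the $j$th arc, and put $s^c=s^0+\sum c_jg_j$ for $c$ in a small cube. The area $\mathfrak a_j(s^c)$ depends only on $c_j$, and is strictly monotone in it.

Replace the smooth functions $(s^0-p_k)/|y|^{2k}$ and $g_j/|y|^{2k}$ by polynomials close to them in $C^1(\{\mathsf n\le3N\})$. To the resulting approximation of $s^c$, add $(\mathsf n/2N)^n$. This gives polynomials $\tilde s^c$, equal to $p_k$ plus terms of higher weight.

For large $n$, the added term is positive away from the origin and dominates the others on $\{\mathsf n\ge3N\}$. Thus $\tilde s^c>0$ on $\{\mathsf n\ge N\}$. On $\{\mathsf n\le N\}$, the function $\Lambda^{-k}\tilde s^c$ is $C^1$-close to $\Lambda^{-k}s^c$ in the coordinates $(\Lambda,\phi)$, up to $\Lambda=0$. By the implicit function theorem,
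$$\Sigma=\tilde s^c+\sum_{j<k}\varepsilon^{k-j}p_j$$
is confining with matching $\mu$. Its areas are continuous in $c$ and uniformly close to $\mathfrak a_j(s^c)$. By the Poincaré–Miranda theorem, their range contains an open box, and hence a rationally independent vector. Now apply (1). ∎

*Proof of Theorem 2.7.* (1) Let $n\ne0$ have nonnegative entries. On compact subsets of $u>0$,
$$\varepsilon^d\,n\cdot\theta(\varepsilon u)\to\Big(\sum_jn_j\mathfrak a_j\Big)u^{-d}$$
with all derivatives. Integration by parts gives $\int\varrho(u)e^{in\cdot\theta(\varepsilon u)}du\to0$ for $\varrho\in C_c^\infty(0,1)$, and by density for all $\varrho\in L^1$.

Let $\mathcal F$ be a Banach-space-valued function that is continuous on the closed unit polydisc and holomorphic inside. It is a uniform limit of polynomials, so
$$\int_0^1\varrho(u)\,\mathcal F\big(e^{i\theta_1(\varepsilon u)},\dots,e^{i\theta_r(\varepsilon u)}\big)\,du\to\mathcal F(0).$$
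Apply this to the two maps in Lemma 3.2 composed with $U_\mu$, and use Theorem 2.5.

(2) By ellipticity, $Q$ is essentially self-adjoint with compact resolvent, and $P$ is $Q$-compact. For $\lambda\ne0$ with $\operatorname{Im}\lambda\le0$, the operator $P+\lambda Q-\zeta$ on $\mathcal D(Q)$ is therefore Fredholm of index zero. Its imaginary part is at most $-\operatorname{Im}\zeta$, so it has an inverse of norm at most $1/\operatorname{Im}\zeta$.

This inverse is holomorphic in the lower half-plane and continuous up to $\mathbb R\setminus\{0\}$. Hence it is the Poisson integral of its boundary values. For $\lambda$ in a nontangential sector, the Poisson kernels rescaled by $|\lambda|$ form a relatively compact subset of $L^1(\mathbb R)$. Truncate their tails, and apply part (1) to the two families $P\pm\varepsilon^{k'-k}Q$. ∎

### 3.4. Discussion of the hypotheses

The condition of simple zeros cannot be dropped: $\operatorname{Op}(x^3\xi)$ has no self-adjoint extension [4]. Loops passing through further critical points of $s$, and systems of several modes, are not treated here. The following example shows that the deficiency indices alone do not guarantee that any limit exists.

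**Proposition 3.4.** *Let $S_0=-i\,d/dx$ on $H_0^1(0,1)$, which has indices $(1,1)$, and let $F_0=-d^2/dx^2$ with Dirichlet conditions. There is no sequence $\lambda_j\downarrow0$ along which $S_0+\lambda_jF_0$ converges in the strong resolvent sense.*

*Proof.* The eigenvalues are $\lambda\pi^2n^2-1/(4\lambda)$, with normalized eigenfunctions $\sqrt2\,e^{-ix/(2\lambda)}\sin\pi nx$. Pass to a subsequence with $-1/(2\lambda_j)\to E$ modulo $\pi$. For large $j$, exactly one eigenvalue lies in $(E-1,E+1)$. It tends to $E$, and its eigenfunction tends weakly to $e^{iEx}/(i\sqrt2)$.

Take $g\in C_c(E-1,E+1)$ equal to $1$ near $E$. The projections $g(S_0+\lambda_jF_0)$ converge weakly to one half of a rank-one projection, so they do not converge strongly. ∎

## 4. Asymptotics of quasimodes

This section proves Proposition 2.2 and Theorem 2.8. We integrate Gaussian states along a trajectory of zero energy, with an amplitude chosen so that the Hamiltonian acts as a time derivative. The squared norm of such an integral is controlled by the classical travel time. Since $k>d$, little time is spent far from the origin. The distant part of a loop therefore contributes a phase but almost no norm.

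### 4.1. Preliminary definitions and results

Put $\rho=\varepsilon\Lambda$ and $\tau=1/\Lambda$. Then
$$\sigma_\varepsilon=\Lambda^kF(\rho,\tau,\phi),\qquad F=\rho^{-k}\,\Sigma\big(\delta_\rho(\cos\phi,\sin\phi),\rho\tau\big).$$
By Taylor's formula, $F$ is smooth up to $\rho=0$, where it equals $\sum_j\tau^{k-j}p_j(\cos\phi,\sin\phi)$.

Fix a large $L$, depending only on $p$. By the implicit function theorem, there is $\rho_0>0$ such that, for $\rho\le2\rho_0$ and $\tau\le1/L$, the zeros of $F$ are $2r$ smooth graphs $\phi=\Phi_j^\pm(\rho,\tau)$. They lie in disjoint angular intervals, and $\pm\partial_\phi F>0$ on them. Taking $\tau=0$, we see that $Z\setminus\{0\}$ is the interior of a compact one-dimensional manifold with $2r$ boundary points. This gives the $r$ loops of Section 2.1.

For small $\varepsilon>0$, the $j$th loop persists as a zero-energy trajectory $\gamma_{j,\varepsilon}$ of $\sigma_\varepsilon$ in $\{\Lambda\ge L\}$. It has three parts:

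- an outgoing end $\phi=\Phi_j^+(\varepsilon\Lambda,1/\Lambda)$, $L\le\Lambda\le\rho_0/\varepsilon$;
- a middle part, whose image under $\delta_\varepsilon$ is a compact arc depending smoothly on $\varepsilon\ge0$;
- an incoming end $\phi=\Phi^-_{\mu(j)}(\varepsilon\Lambda,1/\Lambda)$, $L\le\Lambda\le\rho_0/\varepsilon$.

For $\varepsilon=0$ we have $2r$ unbounded ends $\gamma_j^\pm$, given by $\phi=\Phi_j^\pm(0,1/\Lambda)$, $\Lambda\ge L$. They depend only on $p$. Below, a *curve* is any $\gamma_{j,\varepsilon}$ or $\gamma_j^\pm$, parametrized by Hamiltonian time $t$. Estimates are uniform over all curves.

By (2.1), $|dt|\asymp\Lambda^{d-k-1}|d\Lambda|$ on the ends. The middle part takes time $O(\varepsilon^{k-d})$. Hence
$$\int_{\Lambda\ge R}dt\le CR^{d-k}.\tag{4.1}$$

We say that a function has *order $n$* if it equals $\Lambda^nG(\rho,\tau,\phi)$, with $G$ smooth near the closure of the union of all curves in the $(\rho,\tau,\phi)$ coordinates. This closure is compact, so such a function is $O(\Lambda^n)$. At fixed $\Lambda$ on an end, it is continuous in $\varepsilon\ge0$.

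The vector fields $\Lambda^\alpha\partial_x$ and $\Lambda^\beta\partial_\xi$ are combinations of $\partial_\phi$ and $\Lambda\partial_\Lambda=\rho\partial_\rho-\tau\partial_\tau$, with coefficients smooth in $\phi$. Thus $\partial_x$ and $\partial_\xi$ lower the order by $\alpha$ and $\beta$, and $d/dt$ raises it by $k-d$.

### 4.2. Transport of Gaussian states

Along a curve $z(t)$, define
$$w=\Lambda^{(\alpha-\beta)/2},\qquad S=\tfrac12\int(\xi\,dx-x\,d\xi),\qquad T=e^{iS}D(z)V_w,$$
where $D(z)=e^{i(\xi\hat x-x\hat p)}$ and $V_wu=w^{-1/2}u(\cdot/w)$. The operator $T^*\operatorname{Op}(\sigma_\varepsilon)T$ has Weyl symbol
$$u\mapsto\sigma_\varepsilon\big(z+\Lambda^{-d/2}\delta_\Lambda u\big).\tag{4.2}$$
Let $X_n$ be the quantization of its Taylor term of degree $n$ at $u=0$. The coefficients of $X_n$ have order $k-nd/2$. On the curve $X_0=0$, and
$$X_1=c\,a^\dagger+\bar c\,a,\qquad c=\big(w\,\partial_x\sigma_\varepsilon+i\,w^{-1}\partial_\xi\sigma_\varepsilon\big)/\sqrt2.$$
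Since $\partial_\phi F\ne0$ on the ends and $ds\ne0$ on the loops, $1/c$ has order $d/2-k$.

The commutation relations give $iD^*\dot D=\dot x\hat p-\dot\xi\hat x+\dot S$. With Hamilton's equations, this yields
$$iT^*\dot T=X_1+B,\qquad B=(\dot w/w)\operatorname{Op}(x\xi).\tag{4.3}$$
The coefficient of $B$ has order $k-d$.

**Lemma 4.1.** *For every $M\ge1$,*
$$\Big\|\Big(T^*\operatorname{Op}(\sigma_\varepsilon)T-\sum_{n<M}X_n\Big)\Omega\Big\|\le C\Lambda^{k-Md/2}.$$

*Proof.* Let $\mathsf r$ be the Taylor remainder of (4.2), and put $\vartheta=|\alpha-\beta|/d<1$. We claim that
$$|\partial^\gamma\mathsf r(u)|\le C_\gamma\Lambda^{k-Md/2}\langle u\rangle^{N+\vartheta|\gamma|},$$
with $N$ independent of $\gamma$. By Taylor's formula, it suffices to consider $|\gamma|\ge M$.

If $|u|\le C^{-1}\Lambda^{d/2}$, then $\ell\asymp\Lambda$ at the point appearing in (4.2), and (3.1) gives the bound $C_\gamma\Lambda^{k-|\gamma|d/2}$. Otherwise $\Lambda\le C|u|^{2/d}$. All derivatives of $\sigma_\varepsilon$ at that point are then bounded by multiples of a fixed power of $\langle u\rangle$, and each use of the chain rule costs at most $\max(w,1/w)\le C|u|^\vartheta$. This proves the claim.

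The modulus of $\langle D(v)\Omega,\operatorname{Op}(\mathsf r)\Omega\rangle$ equals that of
$$\pi^{-1}\int\mathsf r(u)\,e^{-|u-v/2|^2}e^{i(v_1u_2-v_2u_1)}\,du.$$
Each integration by parts gains a factor $\langle v\rangle^{\vartheta-1}$. The lemma follows from the identity $\|f\|^2=(2\pi)^{-1}\int|\langle D(v)\Omega,f\rangle|^2dv$. ∎

We normalize $S$ to vanish at the point with $\Lambda=L$. On $\gamma_{j,\varepsilon}$ we use the initial point. Let $t_0$ be the corresponding time.

**Proposition 4.2.** *On each curve there are a scalar function $b$, and a combination $f$ of a fixed finite set of Fock states, such that $\psi=b\,T\Omega$ satisfies*
$$\operatorname{Op}(\sigma_\varepsilon)\psi=i\frac d{dt}(b\,Tf)+\mathcal E,\qquad\|\mathcal E\|\le C.\tag{4.4}$$
*The coefficients of $f-\Omega$ are finite sums of terms of order at most $-d/2$. Moreover,*
$$b(t)=\Big(\frac{c(t)}{c(t_0)}\Big)^{1/2}\exp\Big(-i\int_{t_0}^t\eta'\,dt\Big),\tag{4.5}$$
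*where $\eta'$ is a finite sum of terms of order at most $k-3d/2$.*

*Proof.* If $i\dot b=\eta b$, then (4.3) gives
$$i\frac d{dt}(b\,Tf)=b\,T\big[(X_1+B+\eta)f+i\dot f\,\big].$$
Take $M=2k$, $f=f_0+\dots+f_{M-2}$ with $f_0=\Omega$, and $\eta=\eta_2+\dots+\eta_{M-1}$. For $2\le n<M$ we solve
$$X_1f_{n-1}+\eta_n\Omega=X_n\Omega-Bf_{n-2}-i\dot f_{n-2}-\sum_{j=2}^{n-1}\eta_jf_{n-j}.\tag{4.6}$$
Because $c\ne0$, the operator $X_1$ raises the highest occupied Fock level by one. Eliminating levels from the top, we find that (4.6) has a unique solution $(f_{n-1},\eta_n)$ with $f_{n-1}$ a finite Fock vector. By induction, $f_n$ has order $-nd/2$ and $\eta_n$ has order $k-nd/2$. The unmatched terms and the remainder from Lemma 4.1 give
$$\|\mathcal E\|\le C|b|\Lambda^{k-Md/2}\le C|b|\Lambda^{-k}.$$

To find $\eta_2$, write $X_2-B=q(a^\dagger)^2+\bar qa^2+q_0(a^\dagger a+\frac12)$. Then (4.6) gives
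$$f_1=(q/c)\,a^\dagger\Omega,\qquad \eta_2=q_0/2-q\bar c/c.$$
On the other hand, by (4.3), the time derivative of $T^*\operatorname{Op}(\sigma_\varepsilon)T$ is $i[X_1+B,T^*\operatorname{Op}(\sigma_\varepsilon)T]$. Commutators with operators of degree at most two are given exactly by Poisson brackets. Comparing linear Taylor terms, we get $\dot X_1=i[X_1,X_2-B]$, that is,
$$i\dot c=q_0c-2q\bar c=2\eta_2c.$$
This proves (4.5), with $\eta'=\eta-\eta_2$.

On the ends, $|\eta'\,dt|\le C\Lambda^{-1-d/2}|d\Lambda|$. The middle part contributes $O(\varepsilon^{d/2})$ to $\int|\eta'|\,dt$. Therefore
$$|b|^2\asymp|c|\asymp\Lambda^{k-d/2},\tag{4.7}$$
and $\|\mathcal E\|\le C$. ∎

### 4.3. Overlap estimates

**Lemma 4.3.** *For every compactly supported bounded function $g$ on a curve,*
$$\Big\|\int g\,\psi\,dt\Big\|^2\le C\int|g|^2dt.$$

*Proof.* Let primes denote values at a second time $t'$. A Gaussian integral gives
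$$|\langle T'\Omega,T\Omega\rangle|\le\exp\Big(-\frac{(x-x')^2}{2(w^2+w'^2)}-\frac{(\xi-\xi')^2}{2(w^{-2}+w'^{-2})}\Big).$$
By Section 4.1, there is $r_0>0$ such that the points with $|\delta_{1/\Lambda}(z'-z)|\le r_0$ form, after applying $\delta_{1/\Lambda}$, a single arc of uniformly bounded curvature. On this arc,
$$|\delta_{1/\Lambda}(z'-z)|\asymp\Lambda^{-d/2}|c|\,|t'-t|.$$
Hence
$$|\langle T'\Omega,T\Omega\rangle|\le e^{-|c|^2(t'-t)^2/C}.\tag{4.8}$$

For all other points, put $\Lambda_*=\max(\Lambda,\Lambda')$. Then $|x-x'|\ge\Lambda_*^\alpha/C$ or $|\xi-\xi'|\ge\Lambda_*^\beta/C$. Since $w^2\le\Lambda^\alpha$ and $w^{-2}\le\Lambda^\beta$,
$$|\langle T'\Omega,T\Omega\rangle|\le e^{-\Lambda_*/C}.\tag{4.9}$$
This bound also holds for points on two different ends.

By (4.1), (4.8) and (4.9), $\int|\langle T'\Omega,T\Omega\rangle|\,|c'|\,dt'\le C$. Schur's test for the measure $|c|\,dt$ bounds the squared norm in the statement by $C\int|g|^2|b|^2|c|^{-1}dt$. Now use (4.7). ∎

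### 4.4. Proof of Proposition 2.2

On an end $\gamma_j^\pm$, and for $R\ge L$, put
$$v_R=\int\chi_R\,\psi\,dt,\qquad\hat v_R=-i\int\dot\chi_R\,b\,Tf\,dt+\int\chi_R\,\mathcal E\,dt.\tag{4.10}$$
By Lemma 4.3 and (4.1), $v_R$ exists as a limit in $L^2$, and $\|v_R\|\le CR^{(d-k)/2}$. The difference $v_R-v_{R'}$ lies in $\mathcal S$. By (4.4), $P(v_R-v_{R'})=\hat v_R-\hat v_{R'}$.

For $u\in\mathcal S$ we have $\langle u,Tf\rangle=O(\Lambda^{-\infty})$, as one sees in the position representation if $|x|\asymp\Lambda^\alpha$, and in the momentum representation otherwise. Thus $\hat v_{R'}\to0$ as a tempered distribution. It follows that $v_R\in\mathcal D(P^*)$ and $P^*v_R=\hat v_R$.

The form $\omega$ is unchanged by adding vectors in $\mathcal S$, so we may compute it in the limit $R\to\infty$. In a product $\langle v_R,\hat v_R\rangle$, the term containing $\mathcal E$ tends to zero. Replacing $f$ by $\Omega$ changes the product by at most
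$$CR^{(d-k)/2}\cdot R^{k/2-d/4}\cdot R^{-d/2}=CR^{-d/4}.$$
For two different ends, the remaining term tends to zero by (4.9). For a single end it is
$$-i\iint\chi_R(t')\,\dot\chi_R(t)\,\overline{b(t')}\,b(t)\,\langle T(t')\Omega,T(t)\Omega\rangle\,dt'\,dt.$$

Substitute $t'=t+u/|c(t)|$. The quantities $\dot w/(w|c|)$, $\dot c/|c|^2$, $\dot b/(b|c|)$ and $\dot\chi_R/|c|$ are all $O(R^{-d/2})$. By (4.3), for fixed $u$ the overlap therefore tends to
$$\langle e^{-iuX_1/|c|}\Omega,\Omega\rangle=e^{-u^2/2},$$
uniformly in $t$. By (4.5), $|b|^2/|c|$ has a limit $\kappa>0$ at infinity. Using (4.8) for domination and (4.9) for distant points, we get
$$\langle v_R,\hat v_R\rangle=-i\sqrt{2\pi}\,\kappa\int\chi_R\dot\chi_R\,dt+o(1)=\mp\tfrac i2\sqrt{2\pi}\,\kappa+o(1).$$
Hence $\omega(v_L,v_L)=\pm\sqrt{2\pi}\,\kappa$ on $\gamma_j^\pm$.

Write $v_j^\pm$ for $v_L$, and define
$$e_j^\pm=v_j^\pm\big/|\omega(v_j^\pm,v_j^\pm)|^{1/2}.$$
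These $2r$ vectors are $\omega$-orthogonal, with $\omega(e_j^\pm,e_j^\pm)=\pm1$. In particular, they are independent modulo $\mathcal D(P)$. By Lemma A.1, both deficiency indices are at most $r$. So both equal $r$, the vectors form a basis of $\mathcal D(P^*)/\mathcal D(P)$, and (2.2) follows. ∎

### 4.5. Proof of Theorem 2.8

Let $v_\varepsilon=\int\chi_L\psi\,dt$, integrated over $\gamma_{j,\varepsilon}$. Then $v_\varepsilon\in\mathcal S$, and $H_\varepsilon v_\varepsilon$ is given by the second formula in (4.10) with $R=L$.

Let $\Xi_\varepsilon$ be the value of $be^{iS}$ at the final point of $\gamma_{j,\varepsilon}$. It is bounded, by (4.7). On the incoming end, $\psi$ equals $\Xi_\varepsilon$ times the same construction normalized at the final point.

Fix $R>2L$. On the part of each end where $\Lambda\le R$, the normalized integrands converge to those for $\varepsilon=0$. For $\mathcal E$ this uses (4.4) and Lemma 3.1. By Lemma 4.3 and (4.1), the part where $\Lambda>R$ contributes $O(R^{(d-k)/2})$ to $v_\varepsilon$, and $O(R^{d-k})$ to $H_\varepsilon v_\varepsilon$. Letting $\varepsilon\to0$ and then $R\to\infty$ gives
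$$v_\varepsilon=v_j^++\Xi_\varepsilon v^-_{\mu(j)}+o(1),\qquad H_\varepsilon v_\varepsilon=P^*\big(v_j^++\Xi_\varepsilon v^-_{\mu(j)}\big)+o(1).\tag{4.11}$$

It remains to compute $\Xi_\varepsilon$. In (4.5), the integral of $\eta'$ over the whole curve converges as $\varepsilon\to0$, by dominated convergence. The values of $c$ at the two endpoints have nonzero limits, and the branch of the square root is continuous in $\varepsilon$. So the final value of $b$ has a nonzero limit.

The middle part contributes to $S$ a smooth function of $\varepsilon\ge0$, multiplied by $\varepsilon^{-d}$. Each end contributes
$$\int_L^{\rho_0/\varepsilon}\Lambda^{d-1}E(\varepsilon\Lambda,1/\Lambda)\,d\Lambda$$
with $E$ smooth. Expand $E(\rho,\tau)=\sum_{n\le d}E_n(\rho)\tau^n+O(\tau^{d+1})$. The integral of the remainder has a limit, by dominated convergence. A term with $n<d$ gives
$$\varepsilon^{n-d}\int_0^{\rho_0}\rho^{d-n-1}E_n(\rho)\,d\rho-\frac{E_n(0)L^{d-n}}{d-n}+o(1).$$
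The term $n=d$ gives $-E_d(0)\log\varepsilon+\text{const}+o(1)$. The total coefficient of $\varepsilon^{-d}$ is the action of the limiting loop, which is $\mathfrak a_j$.

Thus $\Xi_\varepsilon=C_je^{i\theta_j(\varepsilon)}+o(1)$, with $C_j>0$ and $\theta_j$ as in (2.3). Since $\langle v_\varepsilon,H_\varepsilon v_\varepsilon\rangle$ is real, (4.11) forces
$$\omega(v_j^+,v_j^+)+C_j^2\,\omega\big(v^-_{\mu(j)},v^-_{\mu(j)}\big)=0.$$
Dividing (4.11) by $\omega(v_j^+,v_j^+)^{1/2}$ proves the theorem. ∎

## 5. Proofs regarding higher-order squeezing

Take $\alpha=\beta=1$ and $I=|z|^2/2$. The symbol of $P=A_k$ is $p=2I^{k/2}\cos k\phi$, so $r=k$. The outgoing rays have angles $\phi_j=2\pi j/k-\pi/(2k)$. We give the number $j$ to the incoming ray at angle $\phi_j-\pi/k$. The curves $\gamma_j^\pm$ lie exactly on these rays.

The unitary $\mathcal R=e^{i\pi a^\dagger a/k}$ rotates phase space by $\pi/k$, fixes $\Omega$, and changes the sign of $P$. The recursion (4.6) is covariant under rotations and invariant under $(p,t,\eta)\mapsto(-p,-t,-\eta)$. Hence the form $\eta'\,dt$ is the same on all rays, and $\mathcal R$ maps the vector attached to each ray to that of the next ray. In particular,
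$$e_j^-=\mathcal R^{-1}e_j^+.\tag{5.1}$$

*Proof of Theorem 2.9.* (1) Example 2.4 applies with $K=\varepsilon^{2h-k}$ and $\mu(j)=j$. We first compute the phases.

The Weyl symbol of $(a^\dagger a)^h$ is a polynomial $q(I)=I^h-\frac h2I^{h-1}+\dots$. On the trajectory $\gamma_{j,\varepsilon}$, for large $I$,
$$\Big(\frac{-2\cos k\phi}K\Big)^\nu=\big(q(I)I^{-k/2}\big)^\nu=I-\frac{h\nu}2+O(1/I).$$
Where $I$ is bounded, the total variation of $\phi$ is $O(K)$. Elsewhere $\phi$ decreases, and its total change tends to $-\pi/k$. Since $dS=-I\,d\phi$, dominated convergence gives the total action
$$S=\frac{K^{-\nu}}k\int_{-\pi/2}^{\pi/2}(2\cos u)^\nu du+\frac{\pi h\nu}{2k}+o(1).$$
The integral equals $\pi\,\Gamma(1+\nu)/\Gamma(1+\nu/2)^2$.

In (4.5), the contributions of $\eta'\,dt$ from the two ends cancel in the limit, because the ends are traversed in opposite directions. Moreover,
$$\sqrt2\,c=i\,e^{i\phi}(\dot\Lambda+i\Lambda\dot\phi).$$
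The argument of the bracket passes from $0$ to $-\pi$, up to $o(1)$. So the final value of $\arg b$ tends to $-\pi/2-\pi/(2k)$. As $h\nu-1=k\nu/2$, all phases $\theta_j$ equal $\theta(K)$. By Theorem 2.5, it remains to identify $P_U$ for $U=e^{i\theta}\mathbf 1$.

On an outgoing ray, $S=0$ and $b\,dt=(C+o(1))I^{-(k+1)/4}dI$ as $I\to\infty$, with $C\ne0$. The $N$th Fock coefficient of $T\Omega$ is $e^{iN\phi_j}e^{-I/2}I^{N/2}/\sqrt{N!}$. By Laplace's method and Stirling's formula, that of $e_j^+$ is
$$(C'+o(1))\,N^{-k/4}e^{iN\phi_j},\qquad C'\ne0.$$

The operator $P_U$ commutes with $\mathcal R^2$, so it equals some $A_k^{(t_0,\dots,t_{k-1})}$. By (5.1), the component of $e_k^++e^{i\theta}e_k^-$ in sector $m$ is a nonzero multiple of a sequence
$$u_n=n^{-k/4}\big[(-1)^n\cos(\vartheta-\pi n/2)+o(1)\big],\qquad\vartheta=\frac\theta2-\frac{\pi m}{2k}.$$

The sequence $\mathsf P$ vanishes at odd indices and $\mathsf Q$ at even ones. The recurrence and the asymptotics of ratios of Gamma functions give
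$$\mathsf P_{2j}=(-1)^j\prod_{l<j}\frac{a_{2l}}{a_{2l+1}}\sim\frac{(-1)^j\kappa_m^{-1/2}}{(2j)^{k/4}},\qquad\mathsf Q_{2j+1}=\frac1{a_{2j}\mathsf P_{2j}}\sim\frac{(-1)^j\kappa_m^{1/2}}{(2j)^{k/4}}.$$
Both $u$ and the real sequence $v=\mathsf Q+t_m\mathsf P$ lie in the domain of the same self-adjoint extension. By Green's formula, $a_n(u_nv_{n+1}-u_{n+1}v_n)\to0$. For even $n$, this reads
$$\kappa_m^{1/2}\cos\vartheta+t_m\kappa_m^{-1/2}\sin\vartheta=0,$$
with $\sin\vartheta=0$ when $t_m=\infty$. This is the claimed formula.

(2) Every truncation $X$ satisfies $\mathcal RX\mathcal R^*=-X$. So does every strong resolvent limit of truncations, whose domain is therefore invariant under $\mathcal R$. Suppose such a limit were $P_U$ with $U\in\mathbb T_\mu$ and $\mu$ noncrossing. Then the set of matched pairs would be invariant under rotation by one ray.

A noncrossing matching contains a pair of adjacent rays. Its rotation is a different pair sharing one ray with it, which is impossible. Theorem 2.6 completes the proof. ∎

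## Appendix A. An upper bound on the deficiency indices

**Lemma A.1.** *For $\zeta\notin\mathbb R$, $\dim\ker(P^*-\zeta)\le r$.*

*Proof.* If $\alpha=\beta$, a rotation of phase space, which is unitarily implemented, makes $p_k(0,1)\ne0$. So in all cases we may take $P$ to be a differential operator of order $n=k/\beta$ with constant leading coefficient. Let $r_\pm$ be the number of real roots of $p_k(\pm1,\cdot)$. They are simple, and $r_++r_-=2r$.

Let $u$ solve $\operatorname{Op}(p)u=\zeta u$ on $\pm x>1$. Put $Y_j=|x|^{-j\beta/\alpha}\hat p^ju$ for $0\le j<n$, and change variables by $dt=|x|^{\beta/\alpha}d|x|$. The equation becomes
$$dY/dt=(\pm i\,\mathsf C_\pm+o(1))\,Y\qquad(t\to\infty),$$
where $\mathsf C_\pm$ is the companion matrix of $p_k(\pm1,\cdot)$. The limiting matrix has $(n+r_\pm)/2$ eigenvalues with nonpositive real part, counted with multiplicity. Exponential dichotomies persist under small perturbations [19, Lecture 4]. Hence, for small $\eta>0$, the solutions that are $O(e^{\eta t})$ form a space of dimension $(n+r_\pm)/2$.

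For the limiting system, $Y_0$ determines $Y$, so $|Y(t)|\le C\|Y_0\|_{L^2(t,t+1)}$. By continuous dependence on the coefficients, this also holds for our system at large $t$. Therefore, if $u$ is square-integrable near $\pm\infty$, then $Y$ grows at most polynomially. The number $N_\pm$ of independent solutions of this kind is thus at most $(n+r_\pm)/2$.

The decomposition formula for symmetric differential operators [20, Section XIII.2] now gives
$$\dim\ker(P^*-\zeta)=N_++N_--n\le r.\qquad∎$$
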